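\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{\it Example}

\newcommand{\kk}{\boldsymbol k}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Sl}{\mathcal S}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Generic algebras]{Generic algebras:\\ a linear normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be an algebraically closed field of any characteristic. We obtain
the following by elementary linear algebra:

(1) A generic $n$-dimensional (not necessarily associative) $\kk$-algebra has
exactly one basis in which its structure constants satisfy a certain explicit
system of $n^2$ linear equations.

(2) The structure constants left free by this system are algebraically
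independent generators of the field of rational invariants.

This gives a short proof of Popov's theorems on rational parametrization and
normal forms. The same proof applies to commutative algebras, for which Popov
proved stable rationality and left rationality open.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$, with no restriction on its
characteristic, and a vector space $V$ over $\kk$ with a basis
$e_1,\ldots,e_n$, where $n\geqslant 1$. Put
\[
G:={\rm GL}(V),\qquad \M:=V^*\otimes V^*\otimes V.
\]
We regard a point $m\in\M$ as a bilinear multiplication $ab=m(a,b)$ on $V$ and
write $\{V,m\}$ for the resulting algebra. The structure constants, defined by
$e_ie_j=\sum_r c_{ij}^r e_r$, are coordinates on $\M$. The group $G$ acts by
$(g\cdot m)(a,b)=g\,m(g^{-1}a,g^{-1}b)$, so that $g$ is an isomorphism
$\{V,m\}\to\{V,g\cdot m\}$. Thus orbits are isomorphism classes and stabilizers
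are automorphism groups. The commutative multiplications form a $G$-stable
subspace $\C$ of dimension $n^2(n+1)/2$, given by $c_{ij}^r=c_{ji}^r$. We treat
both spaces at once:
\[
\X \text{ stands for either } \M \text{ or } \C.
\]

Extending earlier results for $n=2$ (see \cite[Sect.~1]{Po} for an account),
Popov proved for ${\rm char}\,\kk\neq2$ and all $n$ that
\begin{enumerate}[\rm(i)]
\item the field $\kk(\M)^G$ is rational over $\kk$ \cite[Thm.~1]{Po};
\item there is an irreducible closed subset of $\M$ into which a point in
general position is moved by exactly one element of $G$ \cite[Thm.~2]{Po}.
\end{enumerate}
The main part of his proof shows that generic stabilizers are trivial. It
bounds the fixed spaces of semisimple elements by counting weights, and those
of unipotent elements by means of modular representations of cyclic groups.
After a separability check, (i) is derived from the No-Name Lemma, with a
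separate argument for $n=2$, and (ii) from Rosenlicht's theorem and the fact
that $G$ is special in the sense of Serre.

A more elementary approach was taken by Bekbaev \cite{Be1}, \cite{Be2}. He uses
an equivariant map from an open subset of $\M$ to $G$, that is, a moving frame
in the sense of \cite{FO}. In \cite[Sect.~3]{Be2} such a map is built, for all
$n$ and all fields, from the left and right Killing forms. It gives trivial
automorphism groups and canonical representatives of generic orbits, namely the
points of its fiber over the identity. This fiber is given by nonlinear
equations, and (i) is not obtained in these papers; cf.\
\cite[Remarks~2.1 and~3.1]{Be1}.

We also use a moving frame. The new point is that it can be chosen so that its
fiber is an open subset of an {\it affine subspace}, and then (i) and (ii)
follow together. For $m\in\X$ define two linear forms on $V$:
\[
\tau(a):=\tr L_a,\ \text{ where } L_ab:=ab,
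\qquad
\sigma\big(\textstyle\sum_i x_ie_i\big):=\sum_i x_i .
\]
The first depends on $m$ and the second does not. Let $\Sl$ be the set of all
$m\in\X$ such that
\begin{equation}\label{S}
e_1e_i=e_{i+1}\ \ (1\leqslant i<n),\qquad
\sigma(e_1e_n)=1,\qquad
\tau(e_1)=\cdots=\tau(e_n).
\end{equation}

\begin{theorem}[Rationality]\label{rat}
The fields $\kk(\M)^G$ and $\kk(\C)^G$ are rational over $\kk$. Their
transcendence degrees are $n^3-n^2$ and $(n^3-n^2)/2$, respectively.
\end{theorem}

For $\C$, stable rationality is proved in \cite{Po} and the question of
rationality is left open there. We know of no earlier answer to it.

\begin{corollary}[Separation of orbits]\label{sep}
The field $\kk(\X)^G$ has a system of $\dim\X-n^2$ algebraically independent
generators that are regular on a dense $G$-stable principal open subset of
$\X$ and separate the orbits in it.
\end{corollary}

\begin{theorem}[Normal forms]\label{nf}
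The set $\Sl$ has the following properties:
\begin{enumerate}[\rm(i)]
\item the equations \eqref{S} generate a prime ideal of $\kk[\X]$, and
restriction to $\Sl$ is a well-defined $\kk$-isomorphism
$\kk(\X)^G\to\kk(\Sl)$;
\item there is a nonconstant $t\in\kk[\X]$ such that, whenever $t(m)\neq0$,
exactly one $g\in G$ satisfies $g\cdot m\in\Sl$.
\end{enumerate}
\end{theorem}

Both theorems are direct consequences of the next one.

\begin{theorem}\label{prod}
The equations \eqref{S} are $n^2$ independent inhomogeneous linear equations,
and $\Sl$ is an affine subspace of codimension $n^2$ in $\X$. There is a
nonconstant $t\in\kk[\X]$ such that $U:=\{m\in\X\mid t(m)\neq0\}$ is $G$-stable
and
\begin{equation}\label{iso}
G\times(\Sl\cap U)\to U,\qquad (g,s)\mapsto g\cdot s,
\end{equation}
is an isomorphism of varieties.
\end{theorem}

The frame used to prove it consists of the powers $u,\ uu,\ u(uu),\ldots$ of
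the element $u$ defined by the identity $\tau(ua)=\tau(a)$. Neither the form
$\tau(ab)$ nor this element is new. In the theory of left-symmetric algebras
they are Koszul's form \cite{Ko} and Vinberg's principal idempotent \cite{Vi}.
In a generic algebra $u$ is instead a cyclic vector for $L_u$, and the first
equations in \eqref{S} put $L_u$ in the classical companion form.

Triviality of generic stabilizers, which is the starting point in \cite{Po},
now comes out as a by-product. We recover \cite[Thms.~3 and~4]{Po} in full:

\begin{theorem}\label{simple}
For all $m$ in a dense open subset of $\X$, the algebra $\{V,m\}$ is simple and
has no automorphism other than the identity.
\end{theorem}

\begin{corollary}\label{param}
The points of a dense open subset of the affine space $\Sl$ define simple and
pairwise nonisomorphic algebras.
\end{corollary}

Section 2 contains the proof of Theorem \ref{prod}, and the other statements
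are deduced in Section 3. No result of the papers cited above is used.

\vskip 3mm
\noindent{\it Terminology and notation}
\vskip 1mm

Open and closed refer to the Zariski topology. A principal open set is the set
where one polynomial does not vanish. By a {\it rational} extension of $\kk$ we
mean a field of rational functions in $d\geqslant0$ variables. An algebra is
{\it simple} if its multiplication is nonzero and it has no proper nonzero
two-sided ideal. We write $\delta_{ij}$ for the Kronecker symbol.

\section{Proof of Theorem \ref{prod}}

1. {\it The equations.} Since $\tau(e_i)=\sum_j c_{ij}^j$, the system \eqref{S}
is linear in the structure constants and can be rewritten as
\begin{align*}
c_{1i}^r&=\delta_{i+1,r} &&(1\leqslant i<n,\ 1\leqslant r\leqslant n),\\
c_{1n}^1&=1-\textstyle\sum_{r>1}c_{1n}^r,\\
c_{ii}^i&=c_{1n}^n-\textstyle\sum_{j\neq i}c_{ij}^j &&(1<i\leqslant n).
\end{align*}
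For $\X=\M$ as well as for $\X=\C$, the left-hand sides are
$n(n-1)+1+(n-1)=n^2$ distinct coordinates on $\X$. Call the other coordinates
{\it free}. Each right-hand side involves only free coordinates and left-hand
sides of earlier lines. Hence $\Sl$ is an affine subspace of codimension $n^2$,
and the free coordinates form a coordinate system on it.

\vskip 1mm

2. {\it One algebra.} Define $D\in\kk[\X]$ by
$D(m):=\det\big(\tau(e_ie_j)\big)$. Consider the commutative multiplication
$m_0$ with the table
\begin{equation}\label{m0}
\begin{aligned}
e_1e_i=e_ie_1&=e_{\min(i+1,n)} &&(1\leqslant i\leqslant n),\\
e_ie_j&=e_1+\delta_{ij}e_i &&(2\leqslant i,j\leqslant n).
\end{aligned}
\end{equation}
The matrix of $L_{e_i}$ has just one nonzero diagonal entry. It equals $1$ and
stands in place $n$ if $i=1$, and in place $i$ if $i>1$. So $\tau=\sigma$ and
$m_0\in\Sl$. The first row of the matrix $\big(\tau(e_ie_j)\big)$ is
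$(1,\ldots,1)$, and for $i>1$ its $(i,j)$ entry is $1+\delta_{ij}$. Subtracting
the first row from the others leaves a unitriangular matrix. Hence
$D(m_0)=1$.

\vskip 1mm

3. {\it The frame.} Let $D(m)\neq0$, that is, let the bilinear form $\tau(ab)$
be nondegenerate. Then there is a unique $u\in V$ such that
\begin{equation}\label{u}
\tau(ua)=\tau(a)\quad\text{for all }a\in V.
\end{equation}
Put $u_1:=u$ and $u_{i+1}:=uu_i$, and define $P(m)\in{\rm End}(V)$ by
$P(m)e_i:=u_i$. An isomorphism of algebras preserves $\tau$. It therefore
preserves nondegeneracy of $\tau(ab)$, the element $u$, and all the $u_i$.
Consequently, for every $g\in G$,
\begin{equation}\label{equiv}
D(g\cdot m)\neq0\quad\text{and}\quad P(g\cdot m)=gP(m).
\end{equation}

\vskip 1mm

4. {\it Its fiber.} We claim that, if $D(m)\neq0$, then
\begin{equation}\label{key}
P(m)={\rm id}\iff m\in\Sl.
\end{equation}

Suppose that $u_i=e_i$ for $i=1,\ldots,n$. For $i<n$ we then have
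$e_1e_i=e_{i+1}$, and \eqref{u} gives $\tau(e_{i+1})=\tau(e_i)$. Thus
$\tau=\lambda\sigma$ for some $\lambda\in\kk$, and $\lambda\neq0$ because
$D(m)\neq0$. Dividing the equality $\tau(e_1e_n)=\tau(e_n)$ by $\lambda$, we get
$\sigma(e_1e_n)=1$. So $m\in\Sl$.

Conversely, let $m\in\Sl$. Then $\sigma(e_1e_i)=1=\sigma(e_i)$ for all $i$, and
$\tau$ is a multiple of $\sigma$. Hence $e_1$ satisfies \eqref{u}. By
uniqueness $u=e_1$, and the equations $e_1e_i=e_{i+1}$ give $u_i=e_i$ for all
$i\leqslant n$.

\vskip 1mm

5. {\it Conclusion.} By Cramer's rule, $Du$ depends polynomially on $m$, and by
induction so does $D^iu_i$. Therefore
\[
t:=D^{1+n(n+1)/2}\det P
\]
is a polynomial divisible by $D$, and $t(m)\neq0$ if and only if $D(m)\neq0$
and $P(m)\in G$. We have $t(0)=0$, while $t(m_0)=1$ by Step 2 and \eqref{key}.
So $t$ is nonconstant. By \eqref{equiv}, the set $U$ is $G$-stable, and
$P\colon U\to G$ is an equivariant morphism.

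For $m\in U$ put
\[
\pi(m):=P(m)^{-1}\cdot m.
\]
By \eqref{equiv} and \eqref{key}, we have $\pi(m)\in\Sl\cap U$, and
$P(g\cdot s)=g$ for all $g\in G$ and $s\in\Sl\cap U$. Hence the morphism
$m\mapsto(P(m),\pi(m))$ is inverse to \eqref{iso}. \qed

\begin{example}
For $n=2$ and $\X=\M$, the normal forms are
\begin{align*}
e_1e_1&=e_2, & e_1e_2&=(1-x)e_1+xe_2,\\
e_2e_1&=ye_1+ze_2, & e_2e_2&=we_1+(x-y)e_2,
\end{align*}
and $\Sl\cap U$ is given by $D=x^2(w+x-2y-z)\neq0$. The commutative ones are
those with $y=1-x$ and $z=x$.
\end{example}

\section{Proofs of Theorems \ref{rat}, \ref{nf}, \ref{simple}, and Corollaries
\ref{sep}, \ref{param}}

We keep the notation of Section 2. The set $\Sl\cap U$ contains $m_0$, so it is
dense in $\Sl$. The morphism $\pi\colon U\to\Sl\cap U$ sends each point to the
unique point of $\Sl$ in its orbit.

\begin{proof}[Proof of Theorem {\rm\ref{nf}}]
Statement (ii) is the bijectivity of \eqref{iso}. By Step 1, the quotient of
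$\kk[\X]$ by the ideal in (i) is a polynomial ring, so this ideal is prime.

Let $f\in\kk(\X)^G$. Its domain of definition is nonempty, open and $G$-stable.
It therefore contains an orbit lying in $U$, and hence a point of $\Sl\cap U$.
So $f|_{\Sl}$ is defined, and $f=f|_{\Sl}\circ\pi$ by invariance. Conversely,
for $h\in\kk(\Sl)$ the function $h\circ\pi$ is invariant and restricts to $h$.
Thus restriction and $\pi^*$ are mutually inverse $\kk$-isomorphisms.
\end{proof}

\begin{proof}[Proofs of Theorem {\rm\ref{rat}} and Corollary {\rm\ref{sep}}]
We have just shown that $\kk(\X)^G=\pi^*\kk(\Sl)$, and $\Sl$ is an affine space
of dimension $\dim\X-n^2$. Hence the free coordinates of $\pi(m)$, viewed as
functions of $m$, are algebraically independent generators of $\kk(\X)^G$. They
are regular on $U$. Their values at $m\in U$ determine $\pi(m)$, and therefore
the orbit of $m$.
\end{proof}

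\begin{proof}[Proofs of Theorem {\rm\ref{simple}} and Corollary {\rm\ref{param}}]
Since \eqref{iso} is injective, the points of $U$ have trivial stabilizers, and
distinct points of $\Sl\cap U$ define nonisomorphic algebras. As
$m_0\in\Sl\cap U$, it remains to show that $\{V,m\}$ is simple for all $m$ in
an open neighborhood of $m_0$ in $U$.

Let $I$ be a nonzero ideal of $\{V,m_0\}$. The form $\tau(ab)=\sigma(ab)$ is
nondegenerate, so $I$ contains an element $v$ with $\sigma(v)=1$. By
\eqref{m0}, we have $L_{e_1}^{n-1}e_i=e_n$ for all $i$, whence
$e_n=L_{e_1}^{n-1}v\in I$. Then $e_1\in I$, because $e_1=e_ne_n-e_n$ if $n>1$.
So $e_i=L_{e_1}^{i-1}e_1\in I$ for all $i$, and $I=V$.

Finally, as in \cite{Po}, having an ideal of a given dimension $d$ is a closed
condition on $m$. Indeed, the pairs $(m,W)$ such that $W$ is a two-sided ideal
of $\{V,m\}$ form a closed subset of $\X\times{\rm Gr}(d,V)$, and its
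projection to $\X$ is closed because the Grassmannian is complete. Removing
these projections for $0<d<n$ from $U$ gives the required neighborhood.
\end{proof}

\begin{thebibliography}{Be2}

\bibitem[Be1]{Be1} U. Bekbaev, {\it On classification of finite dimensional
algebras}, arXiv:1504.01194.

\bibitem[Be2]{Be2} U. Bekbaev, {\it An open subset of the variety of
$n$-dimensional algebras, classification and automorphisms}, arXiv:2407.11362.

\bibitem[FO]{FO} M. Fels, P. J. Olver, {\it Moving coframes. {\rm II}.
Regularization and theoretical foundations}, Acta Appl. Math. {\bf 55} (1999),
127--208.

\bibitem[Ko]{Ko} J.-L. Koszul, {\it Domaines born\'es homog\`enes et orbites de
groupes de transformations affines}, Bull. Soc. Math. France {\bf 89} (1961),
515--533.

\bibitem[Po]{Po} V. L. Popov, {\it Generic algebras: rational parametrization
and normal forms}, arXiv:1411.6570 (the version cited here). Published as
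{\it Algebras of general type: rational parametrization and normal forms},
Proc. Steklov Inst. Math. {\bf 292} (2016), 202--215.

\bibitem[Vi]{Vi} E. B. Vinberg, {\it The theory of convex homogeneous cones},
Trans. Moscow Math. Soc. {\bf 12} (1963), 340--403.

\end{thebibliography}

\end{document}
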